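\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\mm}{\mathsf{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{Tr}

\title{Eigenvalues of non self-adjoint Toeplitz operators near an elliptic
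critical value, in any dimension and with Gevrey regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the spectrum of a non self-adjoint Toeplitz operator, on a compact
K\"ahler manifold of any dimension or on $\Cm^d$, near a critical value with
elliptic Hessians and non-resonant frequencies. Gevrey or analytic regularity
is required only near the critical points. A single theorem gives the window in
which a Bohr-Sommerfeld rule holds, its accuracy, and a resolvent bound in the
$L^2$ norm. For Gevrey-$s$ data and frequencies that are linearly independent
over $\Rm$, the window has size $\hbar^{1-1/(2s-1)}$ and the error is
$\exp(-c\hbar^{-1/(2s-1)})$. Both exponents are optimal. For analytic data this
is an exponentially accurate rule in a fixed neighbourhood, in dimensions $1$
and $2$. We prove that for every other frequency vector such a rule fails for
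some analytic symbol.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues of a self-adjoint semiclassical operator can be located with
quasimodes, because the norm of the resolvent is the inverse of the distance to
the spectrum. For a non self-adjoint operator, the resolvent can be exponentially
large inside the range of the symbol \cite{DSZ}, and a formal expansion says
nothing about the spectrum by itself. Reguer \cite{Re} recently proved that, for
analytic Toeplitz operators in dimension $1$, the eigenvalues in a fixed
neighbourhood of an elliptic critical value obey a Bohr-Sommerfeld rule up to
$O(e^{-c/\hbar})$. In this article we determine what replaces this statement in
higher dimension, and how much regularity it needs.

Let $M$ be a compact K\"ahler manifold of complex dimension $d$ with a prequantum
line bundle $L$, or $\Cm^d$ with the potential $|z|^2$. Let $\hbar=1/N$, let
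$\Hc_N$ be the space of $L^2$ holomorphic sections of $L^{\otimes N}$, and let
$\Pi_N$ be the orthogonal projection onto it. The Toeplitz operator with symbol
$f$ is $T_N(f)u=\Pi_N(fu)$. We fix $\ee\in\Cm$ and $s\ge1$. The analytic case is
$s=1$.

\begin{hypothesis}\label{hyp}
The symbol $f$, which may depend on $\hbar$, satisfies the following.
\begin{enumerate}
\item There is $f_0\in C^1(M)$ with $|f_0|+|\nabla f_0|\le C\mm$ and
$|f-f_0|\le C\hbar\mm$. Here $\mm=1$ if $M$ is compact. If $M=\Cm^d$, then $\mm$
is an order function, and $|f_0-\ee|\ge\mm/C$ outside a compact set (there $f_0$
may depend on $\hbar$, with uniform bounds).
\item The set $f_0^{-1}(\ee)$ is finite. Its points $x_i$ are called wells. At
each of them $df_0=0$, and the quadratic part $H_i$ of $f_0-\ee$ is such that
$\Re(\alpha_iH_i)$ is positive definite for some $\alpha_i\in\Cm$ with
$|\alpha_i|=1$.
\item Near each well the K\"ahler potential is of Gevrey class $s$, and there are
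functions $f_j$ such that, for all $j,\alpha,J$,
\[
|\partial^\alpha f_j|\le C^{1+j+|\alpha|}(j!\,\alpha!)^s,\qquad
\Big|f-\sum_{j<J}\hbar^jf_j\Big|\le C^{1+J}J!^s\hbar^J .
\]
\end{enumerate}
\end{hypothesis}

The condition on $H_i$ means that $H_i$ is elliptic and that its range is not
$\Cm$. For $d\ge2$ ellipticity is enough \cite[Lemma 3.1]{Sj74}. The domain of
$T_N(f)$ is $\{u\in\Hc_N:\mm u\in L^2\}$.

In coordinates where the potential is $|z|^2+O(|z|^3)$, write $H_i=H_i(z,w)$ with
$w=\bar z$. The linear vector field $(\partial_wH_i,-\partial_zH_i)$ has
eigenvalues $\pm\nu_{i,j}$, $1\le j\le d$, with $\Re(\alpha_i\nu_{i,j})>0$. We
call $\nu_i\in\Cm^d$ the frequency vector of the well, and we set
\[
\gamma_n=\min_i\ \min_{k\in\Zm^d,\ 0<|k|\le n}\frac{|k\cdot\nu_i|}{|k|}.
\]
The wells are non-resonant if $\gamma_n>0$ for all $n$, which is automatic for
$d=1$. Each well then has a quantum Birkhoff normal form. It is a formal power
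series
\[
\mu_i(I,\hbar)=\ee+\nu_i\cdot I+c_i\hbar+\cdots,\qquad I\in\Cm^d,
\]
constructed in Section \ref{sub_nf} from the Taylor series of the data. We give
the degree $2$ to $I_j$ and to $\hbar$, and we write $\mu_i^{(n)}$ for the sum of
the terms of degree at most $n$.

\begin{theorem}\label{th_main}
Assume Hypothesis \ref{hyp}, with non-resonant wells. There are $C_0,\theta_0>0$
with the following property. Let $5\le n\le K$ be integers, let
$0<\theta\le\theta_0$, set $E=\hbar K$ and $\delta=E\theta^n$, and assume
\begin{equation}\label{eq_window}
E\le\theta^7\min\big(\gamma_n,\,K^{2-2s}\big).
\end{equation}
Let $\Sigma$ be the family of the numbers $\mu_i^{(n)}(\hbar k,\hbar)$, where $i$
runs over the wells and $k\in\Nm^d$, $|k|\le C_0K$.
\begin{enumerate}
\item If $|\lambda-\ee|\le E$ and $\dist(\lambda,\Sigma)\ge\delta$, then
$T_N(f)-\lambda$ is invertible and
\[
\|(T_N(f)-\lambda)^{-1}\|\le\frac{\theta^{-C_0K}}{\dist(\lambda,\Sigma)}.
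\]
\item Every connected component of $\{\dist(\cdot,\Sigma)<\delta\}$ that lies in
$B_E(\ee)$ contains as many eigenvalues of $T_N(f)$, with algebraic multiplicity,
as members of $\Sigma$.
\end{enumerate}
\end{theorem}

We say that the spectrum \emph{matches $\Sigma$ up to $\varepsilon$} if there is a
set $\Omega$ with $B_{E/2}(\ee)\subset\Omega\subset B_E(\ee)$, and a bijection
between the eigenvalues in $\Omega$ and the members of $\Sigma$ in $\Omega$ that
moves each point by at most $\varepsilon$. Consider the Diophantine condition
\begin{equation}\label{eq_dio}
|k\cdot\nu_i|\ge c|k|^{-\tau}\quad\text{for all $i$ and all }
k\in\Zm^d\setminus\{0\},\qquad\tau\ge-1 .
\end{equation}
It holds with $\tau=-1$ exactly when the frequencies of each well are linearly
independent over $\Rm$. This means $d=1$, or $d=2$ and
$\nu_{i,1}/\nu_{i,2}\notin\Rm$.

\begin{corollary}\label{cor}
Assume Hypothesis \ref{hyp} and \eqref{eq_dio}, and let
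$\varkappa=\max(2s-1,\tau+2)$. The following holds for $c>0$ small enough, some
$c',C>0$, and $\hbar$ small.
\begin{enumerate}
\item[(a)] With $n=K=\lfloor c\hbar^{-1/\varkappa}\rfloor$, so that
$E\sim c\hbar^{1-1/\varkappa}$, the spectrum matches $\Sigma$ up to
$\exp(-c'\hbar^{-1/\varkappa})$.
\item[(b)] If $s=1$ and $\tau=-1$, the $\mu_i$ are analytic symbols, and the
eigenvalues in a fixed neighbourhood of $\ee$ are the numbers
$\mu_i(\hbar k,\hbar)+O(e^{-c'/\hbar})$, with multiplicities.
\item[(c)] If $s=1$, $\tau>-1$ and $\hbar^{1-1/\varkappa}\le E\le c'$, take
$n=\lfloor cE^{-1/(\tau+1)}\rfloor$. Then every eigenvalue in $B_E(\ee)$ is within
$\exp(-c'E^{-1/(\tau+1)})$ of $\Sigma$. For $E\sim|\log\hbar|^{-a}$ with
$a>\tau+1$, the spectrum matches $\Sigma$ up to $O(\hbar^\infty)$.
\item[(d)] If $\tau=-1$ and there is one well, then in the disc
$|\lambda-\ee|\le c\hbar^{1-1/(2s-1)}$ the eigenvalues are simple and
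\[
\|(T_N(f)-\lambda)^{-1}\|\le
\frac{Ce^{C|\lambda-\ee|/\hbar}}{\dist(\lambda,\sigma(T_N(f)))}.
\]
\end{enumerate}
\end{corollary}

For $d=1$, part (b) is the spectral statement of \cite{Re}. Here analyticity is
needed only near the wells, and on $\Cm$ we do not need the assumption of
\cite{Re} that the ranges of the $H_i$ fail to cover $\Cm$.

It is natural to hope that (b) holds in every dimension, or without analyticity.
The next two theorems show that both hopes are false.

\begin{theorem}\label{th_gevrey}
Let $s>1$. On $\Cm$ there is a symbol $f$ satisfying Hypothesis \ref{hyp}, with
$\ee=0$, one well and $\mu(I,\hbar)=I+c_*\hbar$, and there is $C_*>0$, with the
following property. For infinitely many $N$, the operator $T_N(f)$ has an
eigenvalue of modulus less than $C_*\hbar^{1-1/(2s-1)}$ at distance more than
$\hbar/4$ from $\{\mu(\hbar k,\hbar):k\in\Nm\}$.
\end{theorem}

Say that a symbol with one well \emph{obeys an analytic Bohr-Sommerfeld rule} if
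there is an analytic symbol $b(I,\hbar)$ near $0\in\Cm^d$, with principal part
$\ee+\nu\cdot I+O(|I|^2)$, such that for every small $r'>0$ the eigenvalues in
some fixed disc $B_r(\ee)$ lie within $O(\hbar^\infty)$ of
$\{b(\hbar k,\hbar):k\in\Nm^d,\ \hbar|k|\le r'\}$.

\begin{theorem}\label{th_freq}
Let $\nu\in\Cm^d$ have all its components in an open half-plane bounded by a line
through $0$. The following are equivalent.
\begin{enumerate}
\item The numbers $\nu_1,\dots,\nu_d$ are linearly independent over $\Rm$.
\item Every real-analytic symbol on $\Cm^d$ satisfying Hypothesis \ref{hyp} with
$s=1$ and a single well of frequency vector $\nu$ obeys an analytic
Bohr-Sommerfeld rule.
\end{enumerate}
\end{theorem}

The closest earlier results are the following. In dimension $1$, Hitrik
\cite{Hi} described the spectrum in a fixed neighbourhood up to $O(\hbar^\infty)$.
Exponential accuracy was reached by Hitrik and Zworski \cite{HZ} for
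pseudodifferential operators and by Reguer \cite{Re} for Toeplitz operators.
Deleporte and Le Floch \cite{DL} treat regular values. In dimension $2$, Melin and
Sj\"ostrand \cite{MS} obtained expansions in powers of $\hbar$ in a fixed domain,
in particular for saddle point resonances. Graffi and Villegas-Blas \cite{GV}
proved an exact formula for a restricted class of small perturbations of an
oscillator with non-real frequency ratio. The classical fact behind the
two-dimensional case is the theorem of Cherry and Moser \cite{Ch,Mo}.

In arbitrary dimension, discs of radius $O(\hbar)$ are studied in
\cite{Sj74,HP,Ma}, and Viola \cite{Vi} has resolvent bounds in slightly larger
discs. Kaidi and Kerdelhu\'e \cite{KK} reach discs of radius $\hbar^\epsilon$ for
barrier-top resonances. For self-adjoint Schr\"odinger operators, see Sj\"ostrand
\cite{Sj92}, and Bambusi, Graffi and Paul \cite{BGP}. The latter use Nekhoroshev
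estimates to reach logarithmic windows, even for Gevrey potentials. Theorem
\ref{th_gevrey} shows that this cannot be done for non self-adjoint Gevrey
operators. For such operators, Xiong \cite{Xi} obtained spectrum-free regions. The
exponential factor in (d) already occurs for quadratic operators \cite{DK,HSV}.

Three limitations should be stated. In (c), when $E$ is fixed, we prove only an
inclusion of the spectrum. We do not know whether the exponent $\tau+2$ is
optimal. Finally, our resolvent bounds are in the unweighted norm, and we do not
reprove the weighted estimate of \cite{Re}.

The proof uses neither Fourier integral operators nor asymptotics of the Bergman
kernel. Section \ref{sec_quad} chooses coordinates adapted to the Hessian. In
Section \ref{sec_tools}, integration by parts turns $T_N(f)$ into a formal
differential operator. In Section \ref{sec_local} we put it in normal form, obtain
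a finite matrix model, and show that the model misses no low-energy state. Section
\ref{sec_multi} proves Theorem \ref{th_main} and Corollary \ref{cor}, and Section
\ref{sec_opt} proves Theorems \ref{th_gevrey} and \ref{th_freq}. Appendix
\ref{app} states the $\bar\partial$ estimates that we use.

\subsection*{Notations}
From now on $\ee=0$, $T=T_N(f)$ and $\Pi=\Pi_N$. The constants $C,c>0$ may change
from line to line. They depend on the data, but never on $\hbar,n,K,\theta$ or on
the integer $D$ introduced below. We write $|k|=\sum|k_j|$ for $k\in\Zm^d$, and
$B_r$ for the open ball of radius $r$. Local constructions are made at each well,
and we drop the index $i$.

\section{Quadratic symbol}\label{sec_quad}

The following reduction goes back to \cite{Sj74}; see also \cite{HSV}.

\begin{lemma}\label{le_quad}
There are holomorphic coordinates $z$ centred at the well, and a holomorphic frame
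of $L$ of squared norm $e^{-\Phi}$, such that $\Phi=\Phi_2+O(|z|^3)$ with $\Phi_2$
a positive definite real quadratic form, and
\[
H=\sum_j\nu_jz_j\xi_j+Q_0(\xi),\qquad \xi=\partial_z\Phi_2,
\]
with $Q_0$ quadratic. If $M=\Cm^d$, the coordinates are affine, the frame is
global and $\Phi=\Phi_2$.
\end{lemma}

\begin{proof}
Multiplying by $\alpha$, we may assume $\Re H>0$. Start from a potential
$|z|^2+O(|z|^3)$ and consider the flow $\dot z=\partial_wH$,
$\dot w=-\partial_zH$. Write $(z,w)=X+iY$ with $X,Y$ in the real space
$\{w=\bar z\}$, so that $(\bar w,\bar z)=X-iY$. Then
\[
\frac{d}{dt}\big(|z|^2-|w|^2\big)=4\Re\big(H(X)+H(Y)\big)>0
\quad\text{for }(z,w)\neq0 .
\]
So the flow has no imaginary eigenvalue, and its unstable space has dimension $d$.
Letting $t\to-\infty$, we see that on this space $|w|<|z|$ away from $0$, and that
$H$ and the symplectic form vanish. It is therefore a graph $w=Sz$, with $S$
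symmetric and $\|S\|<1$.

A change of frame replaces the quadratic part of the potential by
$\Phi_2=|z|^2-\Re(z\cdot Sz)$, which is positive definite. Then $\xi=\bar z-Sz$
and $H=\xi\cdot Az+Q_0(\xi)$, where $\dot z=Az$ is the flow on the unstable space.
The eigenvalues $\nu_j$ of $A$ are distinct by non-resonance, so a linear change
of coordinates makes $A$ diagonal.
\end{proof}

We shrink the charts to disjoint balls on which $\Phi$ is strictly convex and
comparable to $|z|^2$. We fix a cut-off $\chi$ supported in the chart and equal to
$1$ near the well. In the chart, sections are functions with squared norm
$\int|u|^2\Theta\,dz$, where $\Theta=\mathsf v\,e^{-\Phi/\hbar}$ and $\mathsf v$
is the density of the volume form.

\section{Semiclassical tools}\label{sec_tools}

\subsection{Formal norms}

We equip $\Cm[[z,\xi,\hbar]]$ with the composition law of the operators
$z^\alpha(\hbar\partial)^{\alpha'}$, namely
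\begin{equation}\label{eq_prod}
z^\alpha\xi^{\alpha'}\#z^\beta\xi^{\beta'}=\sum_{\kappa\in\Nm^d}
\hbar^{|\kappa|}\kappa!\binom{\alpha'}{\kappa}\binom{\beta}{\kappa}
z^{\alpha+\beta-\kappa}\xi^{\alpha'+\beta'-\kappa},
\end{equation}
and we set $\ad_ab=\{a,b\}=\hbar^{-1}(a\#b-b\#a)$. The variables $z_j,\xi_j$ have
degree $1$, and $\hbar$ has degree $2$. We write $a_m$ for the component of degree
$m$ of $a$, and $a_{\le m}$ for its truncation. The valuation of $a$ is the least
$m$ with $a_m\ne0$. The monomial $z^\beta\xi^{\beta'}\hbar^j$ has \emph{charge}
$\beta-\beta'$, and a series of charge $0$ is called \emph{diagonal}.

Given an integer $D\ge1$, let $|a_m|_D$ be the sum of the moduli of the
coefficients of $a_m$, those of $\hbar^j$ being multiplied by $D^{-j}$. This
quantity decreases with $D$. We define
\[
[a]_r=\sum_{m\le D}r^m|a_m|_D,\qquad
\|a\|_r=\sum_{m\le D}e^{-m^2/2D}r^m|a_m|_D ,
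\]
so that $\|a\|_r\le[a]_r\le\|a\|_{er}$. These are truncated relatives of the norms
of Boutet de Monvel and Kr\'ee \cite{BK}.

\begin{lemma}\label{le_norms}
With constants independent of $D$ and $r$, the following holds.
\begin{enumerate}
\item $\|a\#b\|_r\le\|a\|_r\|b\|_r$.
\item If $a,b$ are homogeneous of degrees $m_1,m_2\ge2$, then
$\|\{a,b\}\|_r\le Cm_1m_2r^{-2}\|a\|_r\|b\|_r$. If $a$ is diagonal and $b$ has
charge $k$, the factor $m_2$ can be replaced by $|k|$.
\item If $Y$ has valuation at least $3$, $a$ has valuation at least $2$, and
$0<\sigma\le1$, then
\[
\frac1{j!}\|\ad_Y^ja\|_{re^{-\sigma}}\le
\Big(\frac{C\|Y\|_r}{\sigma^2r^2}\Big)^j\|a\|_r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For 1 and 2 it is enough to take monomials $a,b$ in $(z,\xi)$ of degrees
$m_1,m_2$, multiplied by powers of $\hbar$, which we omit. By \eqref{eq_prod},
$|a\#b|_D\le e^{m_1m_2/D}$. The Gaussian factor in the norm compensates this
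exactly, which gives 1. In the commutator the terms $\kappa=0$ cancel, so
\[
|\{a,b\}|_D\le2D(e^{m_1m_2/D}-1)\le2m_1m_2e^{m_1m_2/D}.
\]
Lowering the degree by $2$ changes the Gaussian factor by a bounded amount when
$m_1+m_2-2\le D$. This gives the first part of 2.

If $a=z^\alpha\xi^\alpha$ and $b=z^\beta\xi^{\beta'}$, the terms of index $\kappa$
in $a\#b$ and in $b\#a$ are multiples of the same monomial. With $x=\alpha/D$ and
$\beta''=\max(\beta,\beta')$, taken componentwise, we get
\begin{align*}
|a\#b-b\#a|_D&\le\sum_\kappa x^\kappa
\Big|\binom\beta\kappa-\binom{\beta'}\kappa\Big|\\
&\le2(1+x)^{\beta''}-(1+x)^\beta-(1+x)^{\beta'}
\le\frac{m_1|k|}{D}\,e^{m_1m_2/D}.
\end{align*}
This gives the second part.

For 3, expand in homogeneous components. The term
$\ad_{Y_{m_j}}\cdots\ad_{Y_{m_1}}a_{m_0}$ has degree
$m=m_0+\sum_{l\ge1}(m_l-2)\ge\frac13\sum_{l\ge1}m_l$, and all intermediate degrees
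are at most $m$. Apply 2, and use
$m^je^{-\sigma m/2}\le j!(2/\sigma)^j$ and
$e^{-\sigma m/2}\prod_{l\ge1}m_l\le(6/\sigma)^j$.
\end{proof}

\subsection{The formal symbol of a Toeplitz operator}

For $G=\sum_\beta G_\beta(z,\bar z,\hbar)\xi^\beta$ and $u$ holomorphic, we write
$G[u]=\sum_\beta G_\beta\,(\hbar\partial)^\beta u$. Set
\[
a_l=\partial_{z_l}\Phi-\hbar\partial_{z_l}\log\mathsf v,\qquad
\nabla_l=a_l-\xi_l-\hbar\partial_{z_l}.
\]
Then $\Theta\,(\nabla_lG)[u]=-\hbar\partial_{z_l}(\Theta\,G[u])$. Pairing with a
holomorphic section and integrating by parts gives
\begin{equation}\label{eq_ipp}
\big\|\Pi\big(\chi\,(\nabla_lG)[u]\big)\big\|\le
\hbar\,\big\|(\partial_{z_l}\chi)\,G[u]\big\| .
\end{equation}
So the terms $\nabla_lG$ are negligible, and we divide $f$ by them. The degree and
the norms $|\cdot|_D$ extend to series containing $\bar z$, which has degree $1$.

\begin{lemma}\label{le_div}
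There are $P\in\Cm[[z,\xi,\hbar]]$ and $G_l\in\Cm[[z,\bar z,\xi,\hbar]]$ such that
$f=P+\sum_l\nabla_lG_l$ at the level of Taylor series, and
\begin{equation}\label{eq_gev}
|P_m|_m+\sum_l|(G_l)_{m-1}|_m\le C^mm^{(s-1)m}\qquad(m\ge1).
\end{equation}
The series $P$ has valuation $2$, and $P_2=\sum\nu_jz_j\xi_j+Q_0(\xi)+c\hbar$ for
some $c\in\Cm$.
\end{lemma}

\begin{proof}
By Hypothesis \ref{hyp}, the Taylor series $F$ of $f$ satisfies
$|F_m|_m\le C^mm^{(s-1)m}$, and so does that of $a_l$. Use
$y=\partial_z\Phi_2-\xi$ as a variable instead of $\bar z$. This linear change
multiplies the norms by at most $C^m$. We have
$\nabla_l=y_l+a_l'-\hbar\partial_{z_l}$, where $a'_l$ has valuation at least $2$,
and $\partial_{z_l}$ is a constant vector field in the variables $(z,y)$.

Define linear maps $\Delta_l$ by $G=G|_{y=0}+\sum y_l\Delta_lG$, each monomial
being assigned to the first $y_l$ that divides it. With
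$\mathcal K=-\sum(\nabla_l-y_l)\Delta_l$ we get
\[
(1-\mathcal K)G=G|_{y=0}+\sum_l\nabla_l\Delta_lG .
\]
The map $\mathcal K$ either raises the degree, or keeps it and raises the power of
$\hbar$. So $\widetilde F=\sum_j\mathcal K^jF$ is a well-defined formal series.
We take $P=\widetilde F|_{y=0}$ and $G_l=\Delta_l\widetilde F$. The formula for
$P_2$ follows from Lemma \ref{le_quad}.

Now fix $m$ and discard the degrees above $m$. Use the $\ell^1$ norm in which
$z,y,\xi$ have size $r=\epsilon m^{1-s}$ and $\hbar$ has size $\epsilon r^2/m$. For
$\epsilon$ small and independent of $m$, the series $F$ and $a'_l$ have norm at
most $Cr^2$. The operators $\hbar\partial_{z_l}$ and $\Delta_l$ have norms at most
$C\epsilon r$ and $1/r$. Hence $\|\mathcal K\|\le C\epsilon\le1/2$, so
$\widetilde F$ has norm at most $C$, and \eqref{eq_gev} follows.
\end{proof}

Since $\nu_j+\nu_l\ne0$, there is a quadratic form $b$ with
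$\sum\nu_j\xi_j\partial_jb=Q_0$. The operator $U_0=\exp(b(\hbar\partial)/\hbar)$
acts on polynomials without raising the degree. Conjugation by $U_0$ is the
automorphism $z\mapsto z-b'(\xi)$, $\xi\mapsto\xi$, which preserves the degree of
symbols. Let $P^\circ=U_0^{-1}PU_0$. By Lemma \ref{le_norms}.1 with $D=m$,
\begin{equation}\label{eq_Pcirc}
P^\circ_2=\sum_j\nu_jz_j\xi_j+c_i\hbar,\qquad
|P^\circ_m|_m\le C^mm^{(s-1)m}.
\end{equation}

\subsection{Concentration near the wells}

\begin{lemma}\label{le_apriori}
For $\hbar$ small, $T$ is closed, $T^*=T_N(\bar f)$, and
\begin{equation}\label{eq_apriori}
\|f_0v\|\le C\big(\|T^*v\|+\hbar\|v\|\big)
\end{equation}
on the domain. Moreover, $T-\lambda$ is Fredholm of index $0$ for $|\lambda|\le c$.
\end{lemma}

\begin{proof}
The first two claims are trivial for $M$ compact, and are Lemma \ref{le_domain}
for $M=\Cm^d$. Hypothesis \ref{hyp} gives $|\nabla f_0|^2\le C(|f_0|+|f_0|^2)$.
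By \eqref{eq_HK},
\[
\|f_0v\|^2\le\|\Pi(\bar f_0v)\|^2+C\hbar\big(\|f_0v\|\|v\|+\|f_0v\|^2\big).
\]
Since $|f-f_0|\le C\hbar(1+|f_0|)$, this implies \eqref{eq_apriori}. The same
proof works for $T$.

Add to $f$ the function $\sum\bar\alpha_i\chi_i'$, where $\chi'_i\ge0$ is smooth,
positive at $x_i$, and supported where $\Re(\alpha_if_0)\ge0$. This changes $T$ by
a compact operator, and the new principal symbol has modulus at least $c\mm$. The
estimates just proved show that the new operator minus $\lambda$, and its adjoint,
are bounded below for $|\lambda|\le c$. So it is invertible.
\end{proof}

\section{Local study}\label{sec_local}

\subsection{Normal form}\label{sub_nf}

We use Newton's method. The point of the estimate is that $r^2$ only has to be
small compared with $\gamma_n$.

\begin{proposition}\label{pr_nf}
There are a diagonal series $\mu=P_2^\circ+\cdots$ and series $Y_0,Y_1,\dots$,
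whose valuations are at least $3$ and tend to infinity, such that
$\cdots e^{\ad Y_1}e^{\ad Y_0}P^\circ=\mu$. Let $5\le n\le D$ and
\begin{equation}\label{eq_r}
r^2\le c\min\big(\gamma_n,D^{2-2s}\big),
\end{equation}
with $c$ small. Denote truncation at degree $n$ by the superscript $(n)$. Then
\[
\cdots e^{\ad Y_1^{(n)}}e^{\ad Y^{(n)}_0}P^\circ=\mu^{(n)}+W,
\]
where $W$ has valuation greater than $n$, and
\begin{equation}\label{eq_nfbound}
[P^\circ]_r+\sum_l[Y_l^{(n)}]_r+[\mu^{(n)}]_r+[W]_r\le Cr^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z=P_2^\circ+\cdots$ be diagonal. The map $\{Z,\cdot\}$ preserves the charge.
On charge $k$ it is $k\cdot\nu$ plus a map that raises the degree, so it is
formally invertible for $k\ne0$.

There are no diagonal terms of degree $3$. We define $Y_0$, homogeneous of degree
$3$, by $\{P_2^\circ,Y_0\}=P_3^\circ$. Then $e^{\ad Y_0}P^\circ=Z_1+R_1$, where
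$Z_1=P_2^\circ$ and
\[
R_1=P^\circ_{\ge4}+\sum_{j\ge1}\ad_{Y_0}^j
\Big(\frac{P^\circ_{\ge3}}{j!}-\frac{P^\circ_3}{(j+1)!}\Big).
\]
For $l\ge1$, split $R_l=R_l^{\rm d}+R_l^{\rm o}$ into its diagonal and
off-diagonal parts, and let $Y_l$ be the off-diagonal solution of
$\{Z_l,Y_l\}=R_l^{\rm o}$. Then $e^{\ad Y_l}(Z_l+R_l)=Z_{l+1}+R_{l+1}$, with
\[
Z_{l+1}=Z_l+R_l^{\rm d},\qquad
R_{l+1}=\sum_{j\ge1}\ad_{Y_l}^j\Big(\frac{R_l}{j!}-\frac{R_l^{\rm o}}{(j+1)!}\Big).
\]
The valuations of $R_l$ and $Y_l$ are at least $2^l+2$. So $Z_l$ converges
formally to a series $\mu$.

For the estimates, set $\sigma_l=2^{-l-1}$, $r_0=e^2r$ and
$r_{l+1}=r_le^{-\sigma_l}\ge er$. By \eqref{eq_Pcirc} and \eqref{eq_r},
\[
[P^\circ_{\ge4}]_{r_0}\le r_0^4\sum_{m=4}^DC^mm^{4(s-1)}(m^{s-1}r_0)^{m-4}\le Cr^4 .
\]
Also $[P^\circ]_{r_0}\le Cr^2$ and $\|Y_0\|_{r_0}\le Cr^3$. Lemma
\ref{le_norms}.3 gives $\|R_1\|_{r_1}\le Cr^4$.

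We now discard the degrees above $n$, so that only charges $|k|\le n$ occur. Let
$\epsilon_l=\|R_l\|_{r_l}/(\gamma_nr^2)$. Then $\epsilon_1\le Cr^2/\gamma_n$ is as
small as we wish. Suppose that $\epsilon_j\le8^{1-j}\epsilon_1$ for $j\le l$. Then
\[
\sum_{m\ge4}m\|(Z_l)_m\|_{r_l}\le\sum_{j<l}\sigma_j^{-1}\epsilon_j\gamma_nr^2
\le C\epsilon_1\gamma_nr^2 .
\]
By the second part of Lemma \ref{le_norms}.2, on charge $k\neq0$ the map
$\{Z_l,\cdot\}-k\cdot\nu$ has norm at most
$C\epsilon_1\gamma_n|k|\le|k\cdot\nu|/2$. Hence
$\|Y_l\|_{r_l}\le2\epsilon_lr^2$. Lemma \ref{le_norms}.3 then gives
$\epsilon_{l+1}\le C4^l\epsilon_l^2\le\epsilon_l/8$, which closes the induction.

It follows that $\sum_l\|Y_l^{(n)}\|_{r_l}/(\sigma_l^2r^2)\le C(r+\epsilon_1)$ is
small. We apply Lemma \ref{le_norms}.3 once more, now keeping all degrees up to
$D$. It shows that the product of the maps $e^{\ad Y_l^{(n)}}$ is bounded from
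$\|\cdot\|_{r_0}$ to $\|\cdot\|_{er}$. This proves \eqref{eq_nfbound}.
\end{proof}

The diagonal monomial $z^\alpha\xi^\alpha$ acts on $z^k$ as multiplication by
\begin{equation}\label{eq_diag}
\prod_j\prod_{0\le l<\alpha_j}(I_j-l\hbar),\qquad I=\hbar k .
\end{equation}
Substituting \eqref{eq_diag} in $\mu$ defines the series $\mu(I,\hbar)$ of the
introduction.

\subsection{Quasimodes}

In this subsection $5\le n\le D$, $D\ge16$ and $\theta$ is small. We set
\[
\rho=\sqrt{\hbar D},\qquad r=\rho/\theta^3,
\]
and we assume \eqref{eq_r}. In particular $\rho\le D^{s-1}\rho\le\theta^3$. Let
$\Pc_D$ be the space of polynomials $u=\sum u_kz^k$ of degree at most $D$, and
$\pi_D$ the truncation onto it. We use the two norms
\[
|u|=\sum_k|u_k|\rho^{|k|},\qquad|u|_*=\sum_k|u_k|(\rho/\theta)^{|k|}.
\]
If there are several wells, $\Pc_D$ stands for the direct sum over the wells, and
the norms are added. On $\Pc_D$, the operators $z_j$ and $\hbar\partial_j$ have
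norm at most $\rho$ for $|\cdot|$, and at most $\rho/\theta$ for $|\cdot|_*$. Also
$\hbar=\rho^2/D$. So for $a$ homogeneous of degree $m$ and $u\in\Pc_D$,
\begin{equation}\label{eq_op}
|a[u]|\le\rho^m|a|_D|u|,\qquad|a[u]|_*\le(\rho/\theta)^m|a|_D|u|_* .
\end{equation}
In the same way, $U_0^{\pm1}$ has norm at most $C^D$ on $(\Pc_{2D},|\cdot|)$. We
define
\[
\Rc u=\hbar^{-d/2}\,\Pi(\chi\,U_0u),
\]
summed over the wells.

\begin{lemma}\label{le_real}
For $u\in\Pc_{2D}$ we have $\|\Rc u\|\le C^D|u|$. For $u\in\Pc_D$, the section
$\Rc u$ is in the domain of $T$, and
\[
\|\Rc u\|\ge C^{-D}|u|,\qquad
\|T\Rc u-\Rc P^\circ_{\le D}[u]\|\le C^D\rho^2\theta^D|u| .
\]
\end{lemma}

\begin{proof}
Let $x=|z|+\rho$ and $\tilde u=U_0u$. Since $\Phi\ge c|z|^2$,
\begin{equation}\label{eq_moment}
\hbar^{-d}\int x^{2j}\,\Theta\,dz\le C^D\rho^{2j}\qquad\text{for }j\le CD .
\end{equation}
Together with $|\tilde u(z)|\le(x/\rho)^{\deg u}|\tilde u|$, this gives the upper
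bound.

Now let $u\in\Pc_D$. For $G$ homogeneous of degree $m$ in $(z,\bar z,\xi,\hbar)$,
\begin{equation}\label{eq_point}
|G[\tilde u](z)|\le C^D|G|_D\,x^m(x/\rho)^D|u| .
\end{equation}
Where $\chi\ne1$ we have $x\ge c$, so we may insert a factor $(Cx)^{D+1}$ before
using \eqref{eq_moment}. With $G_l'=(G_l)_{\le D-1}$, this gives
\begin{equation}\label{eq_cut}
\hbar^{-d/2}\Big(\big\|\,|d\chi|\,G'_l[\tilde u]\big\|
+\big\|\mm(1-\Pi)(\chi\tilde u)\big\|\Big)\le C^D\rho^{D+1}|u| .
\end{equation}
For the second term we use \eqref{eq_HK} if $M$ is compact. If $M=\Cm^d$, we use
that $\tilde u\in\Hc_N$, so that
$(1-\Pi)(\chi\tilde u)=-(1-\Pi)((1-\chi)\tilde u)$, and that $\Pi$ is uniformly
bounded on $L^2(\mm^2)$.

On the polydisc of radii $2\rho$ we have $\Theta\ge C^{-D}$, and the monomials are
orthogonal for the Lebesgue measure. Hence
$\hbar^{-d/2}\|\chi\tilde u\|\ge C^{-D}|u|$. The cut-offs of different wells have
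disjoint supports, so the lower bound follows from \eqref{eq_cut}.

Finally, let $\mathcal E=f-P_{\le D}-\sum\nabla_lG_l'$, formed with the true
functions $f$ and $a_l$. By Hypothesis \ref{hyp} and Taylor's formula, these
functions differ from their Taylor polynomials of degree $D$ by at most
$(CD^{s-1}x)^{D+1}$. If we replace them by these polynomials, Lemma \ref{le_div}
shows that $\mathcal E$ has only components of degree $m\in(D,2D]$, with norm at
most $(CD^{s-1})^m$. By \eqref{eq_point},
\[
|\mathcal E[\tilde u](z)|\le C^D\sum_{m=D+1}^{2D}(D^{s-1}x)^m(x/\rho)^D|u| .
\]
By \eqref{eq_moment},
\[
\hbar^{-d/2}\|\chi\mathcal E[\tilde u]\|\le C^D(D^{s-1}\rho)^{D+1}|u|
\le C^D\rho^2\theta^D|u| .
\]
Since $P_{\le D}[\tilde u]=U_0P^\circ_{\le D}[u]$, the last claim follows from
this bound, \eqref{eq_ipp} and \eqref{eq_cut}.
\end{proof}

For a series $a$, let $\hat a$ be the operator $u\mapsto\pi_D\,a_{\le D}[u]$ on
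$\Pc_D$. Our model for $T$ is the matrix
\[
\Ac=\hat\mu^{(n)}+\hat W .
\]
The first term is diagonal, with entries $\mu^{(n)}(\hbar k,\hbar)$ for $|k|\le D$.
By \eqref{eq_nfbound} and \eqref{eq_op}, in both norms,
\begin{equation}\label{eq_W}
\|\hat W\|\le Cr^2\theta^{2(n+1)}=C\rho^2\theta^{2n-4}.
\end{equation}
By \eqref{eq_nfbound} and \eqref{eq_diag}, we also have
\begin{equation}\label{eq_mu}
|\mu^{(n)}(I,\hbar)-\nu\cdot I-c_i\hbar|\le C\rho^2\theta^6
\qquad\text{for }I\in\Cm^d,\ |I_j|\le2\rho^2 .
\end{equation}

\begin{proposition}\label{pr_model}
There is an invertible operator $U$ on $\Pc_D$, with $U^{\pm1}$ bounded by $C^D$
in both norms, such that $V=\Rc U$ satisfies
\[
\|(TV-V\Ac)p\|\le C^D\rho^2\theta^{3D/8}|p|_*\qquad(p\in\Pc_D).
\]
\end{proposition}

\begin{proof}
For a series $a$ of valuation at least $2$, set
$\hat a(t)=\sum_{m\le D}t^{m-2}\hat a_m$. Define
\[
U(t)=e^{-\hat Y_0^{(n)}(t)/\hbar}e^{-\hat Y_1^{(n)}(t)/\hbar}\cdots,\qquad
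\mathcal D(t)=\hat P^\circ(t)U(t)-U(t)\big(\hat\mu^{(n)}(t)+\hat W(t)\big).
\]
The product is finite, and we take $U=U(1)$. For $|t|\le\theta^{-3}$,
\eqref{eq_op} gives $\|\hat a(t)\|\le\theta^6[a]_r$ in the norm $|\cdot|$. We have
$\theta^6r^2=\rho^2=\hbar D$. So \eqref{eq_nfbound} yields
$\|U(t)^{\pm1}\|\le C^D$ and $\|\mathcal D(t)\|\le C^D\rho^2$ on this disc. Since
the generators have valuation at least $3$, we also have
$\|\hat Y_l^{(n)}\|\le\theta^6[Y_l^{(n)}]_r$ in the norm $|\cdot|_*$. This bounds
$U^{\pm1}$ in that norm.

Without the truncations $\pi_D$, Proposition \ref{pr_nf} says that
$\mathcal D(t)$ vanishes modulo $t^{D-1}$, as a formal series of differential
operators. The coefficient of $t^j$ in a generator raises the degree of a
polynomial by at most $j+2\le3j$. So the products that make up the coefficient of
$t^j$ in $\mathcal D(t)$ raise it by at most $3j+2$. If $\deg p\le D/2$ and
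$j\le D/8$, the truncations play no role. Thus $\mathcal D(t)p$ vanishes at $t=0$
to an order greater than $D/8$, and Schwarz's lemma gives
\[
|\mathcal D(1)p|\le C^D\rho^2\theta^{3D/8}|p| .
\]
If $p$ has only terms of degree greater than $D/2$, then
$|p|\le\theta^{D/2}|p|_*$. So
$|\mathcal D(1)p|\le C^D\rho^2\theta^{3D/8}|p|_*$ for all $p$. Moreover,
\[
\big|(1-\pi_D)P^\circ_{\le D}[Up]\big|\le\theta^D\big|P^\circ_{\le D}[Up]\big|_*
\le C^D\rho^2\theta^{D-2}|p|_* .
\]
We conclude by applying Lemma \ref{le_real} to $u=Up$.
\end{proof}

\subsection{Polynomial approximation}

It remains to see that these quasimodes account for all low-energy states.
Expanding in the quasimodes does not work, since they are far from orthogonal.
Instead we solve a $\bar\partial$ problem with a weight of logarithmic growth,
which produces polynomials directly.

\begin{lemma}\label{le_approx}
There is $C_1$ such that the following holds if $K\ge1$ and $E=\hbar K$ is small
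enough. If $\|T^*v\|\le4E\|v\|$, there are polynomials $q_i$ of degree at most
$C_1K$ with $\|v-\sum_i\chi_iq_i\|\le\|v\|/2$.
\end{lemma}

\begin{proof}
Let $R=\sqrt{AE}$, where $A$ is a large constant. At each well take a cut-off
$\eta$ equal to $1$ on $B_R$, supported in $B_{2R}$, with $|d\eta|\le C/R$. Outside
the balls $B_R$ we have $|f_0|\ge cR^2$. So \eqref{eq_apriori} gives
$\|v-\sum\eta_iv\|\le CA^{-1}\|v\|$.

Fix a well, and define on $\Cm^d$ the convex function
\[
\Psi_1(z)=\sup_{|y|\le3R}\big(\Phi(y)+d\Phi(y)(z-y)\big).
\]
It equals $\Phi$ on $B_{3R}$, it is at most $\Phi$ in the chart, and
$0\le\Psi_1\le C'R(|z|+R)$. For a constant $A'\ge3$, let
\[
R_1=A'R,\qquad\ell=5C'RR_1,\qquad\Psi_2=\ell\log(|z|/R_1).
\]
We have $\Psi_2\le0$ on $B_{R_1}$, and $\Psi_2>\Psi_1$ for $|z|=eR_1$. For
$|z|\ge R_1$ we have $\Psi_2\le5C'|z|^2/A'$, which is at most $\Phi$ in the chart
if $A'$ is large. Let $\Psi=\max(\Psi_1,\Psi_2)$ on $B_{eR_1}$ and $\Psi=\Psi_2$
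outside. Then $\Psi$ is plurisubharmonic on $\Cm^d$, equal to $\Phi$ on $B_{3R}$,
and at most $\Phi$ in the chart.

By \eqref{eq_Hor}, there is $w$ with $\bar\partial w=v\,\bar\partial\eta$ and
\[
\int_{\Cm^d}|w|^2e^{-\Psi/\hbar}\le C\hbar R^{-2}\|v\|^2\le CA^{-1}\|v\|^2 .
\]
The function $q=\eta v-w$ is entire, and $|q|^2|z|^{-\ell/\hbar}$ is integrable at
infinity. So $q$ is a polynomial of degree at most $\ell/2\hbar=\frac52C'A'AK$.
Since $\Psi\le\Phi$ in the chart,
$\|\chi q-\eta v\|=\|\chi w\|\le CA^{-1/2}\|v\|$. It remains to fix $A$ large.
\end{proof}

\section{Multi-well symbol}\label{sec_multi}

\subsection{Proof of Theorem \ref{th_main}}

We increase $C_1$ to an integer such that $\hbar|\nu_i\cdot k+c_i|\ge6E$ for all
wells and all $k\in\Nm^d$ with $|k|>C_1K$. This is possible because the components
of $\nu_i$ lie in an open half-plane. Set
\[
C_0=40(C_1+1),\qquad D=C_0K,\qquad Q=\theta^{-(C_1+1)K}.
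\]
Then $\rho^2=C_0E$, and $\Sigma$ is the diagonal of $\hat\mu^{(n)}$. We choose
$\theta_0$ last. For $\theta_0$ small, \eqref{eq_window} implies \eqref{eq_r} and
that $E$ is small. Each of the finitely many factors $C^D$ above is at most
$\theta^{-K}$, and $E/\delta$ and $2\pi\,\#\Sigma$ are at most $Q$.

Since $n\ge5$, \eqref{eq_W} gives $\|\hat W\|\le\delta/2$ in both norms. Hence, in
both norms,
\begin{equation}\label{eq_resA}
\|(\Ac-\lambda)^{-1}\|\le2/\dist(\lambda,\Sigma)\qquad
\text{if }\dist(\lambda,\Sigma)\ge\delta .
\end{equation}
For $p\in\Pc_D$ and $v$ in the domain of $T^*$, we claim that
\begin{gather}
Q^{-1}|p|\le\|Vp\|\le Q|p|,\qquad\|(TV-V\Ac)p\|\le EQ^{-10}|p|_*,\label{eq_a}\\
\|v\|\le\frac1{4E}\|T^*v\|+Q\sup_{|p|_*\le1}|\langle Vp,v\rangle|,\label{eq_b}\\
|p|_*\le\frac1{4E}|\Ac p|_*+Q|p| .\label{eq_c}
\end{gather}

The bounds \eqref{eq_a} are Lemma \ref{le_real} and Proposition \ref{pr_model}.

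For \eqref{eq_b}, we may assume $\|T^*v\|\le4E\|v\|$. Take $q$ from Lemma
\ref{le_approx} and let $u=\hbar^{d/2}U_0^{-1}q$. Then $\deg u\le C_1K$ and
$\|\Rc u-v\|\le\|v\|/2$, so $|u|\le C^D\|v\|$ by Lemma \ref{le_real}. The
polynomial $p=U^{-1}u$ satisfies $|p|_*\le C^D\theta^{-C_1K}\|v\|$ and
$|\langle Vp,v\rangle|\ge\|v\|^2/2$. This proves \eqref{eq_b}.

For \eqref{eq_c}, note that by \eqref{eq_mu} the entries of $\hat\mu^{(n)}$ with
$|k|>C_1K$ have modulus at least $5E$. Hence
\[
|p|_*\le\theta^{-C_1K}|p|+\frac1{5E}|\hat\mu^{(n)}p|_*
\le\theta^{-C_1K}|p|+\frac1{5E}|\Ac p|_*+\frac15|p|_* .
\]

\emph{The resolvent.} Let $|\lambda|\le E$ and
$\Delta=\dist(\lambda,\Sigma)\ge\delta$. We have $\Delta\le CE$, because $\Sigma$
contains a point of size $O(E)$. Let $w=(T^*-\bar\lambda)v$. For $|p|_*\le1$ and
$p'=(\Ac-\lambda)^{-1}p$,
\[
\langle Vp,v\rangle=\langle Vp',w\rangle-\langle(TV-V\Ac)p',v\rangle .
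\]
By \eqref{eq_resA}, \eqref{eq_a} and \eqref{eq_b},
\[
\|v\|\le\frac{\|w\|}{4E}+\frac{\|v\|}4+
\frac{2Q}{\Delta}\big(Q\|w\|+EQ^{-10}\|v\|\big).
\]
Since $E/\Delta\le Q$, this gives $\|v\|\le Q^3\|w\|/\Delta$. The index of
$T-\lambda$ is $0$, so it is invertible and
$\|(T-\lambda)^{-1}\|\le Q^3/\Delta$. This proves part 1.

\emph{The multiplicities.} Let $\Omega$ be a component as in part 2. On its
boundary we have $|\lambda|\le E$ and $\dist(\lambda,\Sigma)=\delta$, and the
length of the boundary is at most $Q\delta$. Let $\Pi_T$ and $\Pi_\Ac$ be the Riesz
projections of $T$ and $\Ac$ for $\Omega$. The first has finite rank by analytic
Fredholm theory. Deforming $\hat W$ linearly to $0$ shows that $\rank\Pi_\Ac$ is
the number of members of $\Sigma$ in $\Omega$. We multiply the identity
\[
(\lambda-T)^{-1}V-V(\lambda-\Ac)^{-1}=(\lambda-T)^{-1}(TV-V\Ac)(\lambda-\Ac)^{-1}
\]
by $\lambda^j$ and integrate over $\partial\Omega$. This gives
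\begin{equation}\label{eq_proj}
\|T^j\Pi_TVp-V\Ac^j\Pi_\Ac p\|\le E^jQ^{-5}|p|_*\qquad(j\ge0).
\end{equation}

Let $v\in\ran\Pi_T^*$ be orthogonal to $V\ran\Pi_\Ac$. By \eqref{eq_proj},
\[
|\langle Vp,T^{*j}v\rangle|=|\langle T^j\Pi_TVp,v\rangle|\le E^jQ^{-5}|p|_*\|v\| .
\]
The spectral radius of $T^*$ on $\ran\Pi_T^*$ is at most $E$, so
$(4E)^{-j}T^{*j}v\to0$. Iterating \eqref{eq_b} gives
$\|v\|\le Q^{-4}\sum_j4^{-j}\|v\|$, and so $v=0$. Hence
$\rank\Pi_T\le\rank\Pi_\Ac$.

Conversely, let $p\in\ran\Pi_\Ac$ be non-zero. The contour integral and
\eqref{eq_resA} give $|\Ac^jp|\le E^jQ|p|$. Iterating \eqref{eq_c} gives
$|p|_*\le2Q^2|p|$. By \eqref{eq_a} and \eqref{eq_proj},
\[
\|\Pi_TVp\|\ge(Q^{-1}-2Q^{-3})|p|>0 .
\]
Hence $\rank\Pi_T\ge\rank\Pi_\Ac$, which proves part 2.\qed

\subsection{Description of the spectrum}

\begin{proof}[Proof of Corollary \ref{cor}]
We take $\theta=\theta_0$. The components of $\{\dist(\cdot,\Sigma)<\delta\}$ have
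diameter at most $\varepsilon=2\delta\,\#\Sigma\le CEK^d\theta_0^n$. If
$\varepsilon<E/2$, let $\Omega$ be the union of $B_{E/2}$ and of the components
that meet it. Theorem \ref{th_main} shows that the spectrum matches $\Sigma$ up to
$\varepsilon$. Since $\gamma_n\ge cn^{-\tau-1}$, condition \eqref{eq_window} and the
inequalities $5\le n\le K$ hold for the choices made in (a) and (c). These two
statements follow.

For (b), Proposition \ref{pr_nf} with $n=D=m$ gives $|\mu_m|_m\le C^m$. By
\eqref{eq_diag}, the coefficient of $I^\alpha\hbar^j$ in $\mu(I,\hbar)$ is at most
$C^mm^j$, where $m=2(|\alpha|+j)$. It is therefore at most $C^{|\alpha|+j}j!$, so
$\mu$ is an analytic symbol. If $|I|$ and $\hbar j$ are small, the corresponding
term is $O(4^{-|\alpha|-j})$. So $\mu^{(n)}$ differs by $O(e^{-c'/\hbar})$ from the
usual realisation of $\mu$, which is the sum over $j\le1/(A\hbar)$ with $A$ large.
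Now apply (a).

For (d), \eqref{eq_mu} and Cauchy's inequality give
$\nabla_I\mu^{(n)}=\nu+O(\theta_0^6)$ for $|I_j|\le\rho^2$. So the members of
$\Sigma$ are separated by at least $c_1\hbar$, for some $c_1>0$. Given $\lambda$,
take $n=K=\max(K_0,\lceil2|\lambda|/\hbar\rceil)$. For $K_0$ large we have
$\delta<c_1\hbar/10$, so each component in $B_E$ is a disc containing one simple
eigenvalue, and $\dist(\lambda,\sigma(T))\le CE$. If
$\dist(\lambda,\Sigma)\ge c_1\hbar/3$, the bound follows from part 1 of the
theorem. Otherwise $\lambda$ lies in a disc of radius $c_1\hbar/3$ centred on
$\Sigma$, which contains exactly one eigenvalue $\lambda'$. We apply the maximum
principle to $(\lambda-\lambda')(T-\lambda)^{-1}$ on this disc.
\end{proof}

\section{Optimality}\label{sec_opt}

\subsection{The regularity}

\begin{proof}[Proof of Theorem \ref{th_gevrey}]
We perturb a rotated oscillator by plane waves that are cut off near the origin.

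\emph{Step 1: the oscillator.} Let $\mathsf c=\cos\frac\pi8$,
$\mathsf s=\sin\frac\pi8$, $\kappa=\mathsf s/\mathsf c$, and
\[
H=(\mathsf cz+i\mathsf s\bar z)(\mathsf c\bar z+i\mathsf sz),\qquad
\Re H=|z|^2/\sqrt2 .
\]
We view $\Hc_N$ as the Fock space of entire functions of $\zeta=z/\sqrt\hbar$, with
$\|1\|=1$. The operators $a=\mathsf c\partial_\zeta+i\mathsf s\zeta$ and
$a^\sharp=\mathsf c\zeta+i\mathsf s\partial_\zeta$ satisfy $[a,a^\sharp]=1$, and
$T_N(H)=\hbar(a^\sharp a+\mathsf c^2)$. So $\mu=I+\mathsf c^2\hbar$, and the
eigenvectors $u_k=(a^\sharp)^ku_0/\sqrt{k!}$ are given by
\[
\sum_ku_k\frac{y^k}{\sqrt{k!}}=
\exp\Big(\frac{y\zeta}{\mathsf c}+\frac{i\kappa}2(y^2-\zeta^2)\Big).
\]
The eigenvectors of the adjoint are $v_k(\zeta)=\overline{u_k(\bar\zeta)}$, and
$\langle u_k,v_l\rangle=\mathsf c\,\delta_{kl}$. Cauchy's inequality on
$|y|=\sqrt k$ gives
\begin{equation}\label{eq_herm}
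|u_k(\zeta)|+|v_k(\zeta)|\le C\exp\big(-ck+2\sqrt k|\zeta|+\kappa|\zeta|^2/2\big).
\end{equation}

\emph{Step 2: a large matrix element.} Let $\ell>0$ be large, and set
$e_\ell=e^{i\ell(\zeta+\bar\zeta)}$ and $\ell'=\ell e^{-i\pi/8}$. Since
$a+a^\sharp=e^{i\pi/8}(\zeta+\partial_\zeta)$, the commutation relation gives
\[
T_N(e_\ell)=e^{i\ell\partial_\zeta}e^{i\ell\zeta}
=e^{-(\ell^2+\ell'^2)/2}e^{i\ell'a^\sharp}e^{i\ell'a}.
\]
Hence
$\langle T_N(e_\ell)u_k,v_k\rangle=\mathsf c\,e^{-(\ell^2+\ell'^2)/2}L_k(\ell'^2)$,
where $L_k$ is the Laguerre polynomial. Recall that
\[
\sum_kL_k(x)t^k=(1-t)^{-1}e^{-xt/(1-t)}\qquad(|t|<1).
\]
Take $x=\ell'^2$ and $t/(1-t)=-6i$. Then $|t|<1$, and the sum has modulus at least
$e^{4\ell^2}$. By Cauchy's inequality on a larger circle in the unit disc, the
terms with $k>C_2\ell^2$ contribute at most $1$, for an absolute constant $C_2$.
So there is $k\le C_2\ell^2$ with $|L_k(\ell'^2)|\ge ce^{4\ell^2}$. For this $k$,
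$|\langle T_N(e_\ell)u_k,v_k\rangle|\ge ce^{3\ell^2}$.

By \eqref{eq_herm}, $|u_kv_k|\le Ce^{C|\zeta|^2}$ uniformly in $k$. So for a small
absolute constant $\eta$, the disc $|\zeta|\le\eta\ell$ contributes at most
$Ce^{\ell^2}$ to this matrix element. Let $\psi$ be a cut-off with values in
$[0,1]$, equal to $1$ near $0$ and supported in $|z|\le R=\eta\ell\sqrt\hbar$. Then
$g_N=(1-\psi)e_\ell$ satisfies
\begin{equation}\label{eq_large}
|\langle T_N(g_N)u_k,v_k\rangle|\ge ce^{3\ell^2}.
\end{equation}

\emph{Step 3: its Gevrey norm.} Let $J=\lceil CR^{-1/(s-1)}\rceil$, so that the
numbers $\max(j,J)^{-s}$, $j\ge1$, have sum less than $R/2$. By
\cite[Theorem 1.4.2]{Ho1}, we can choose $\psi$ with
\[
|\partial^\alpha\psi|\le C^{|\alpha|}\prod_{j\le|\alpha|}\max(j,J)^s
\le C^{|\alpha|}|\alpha|!^s\,e^{sJ},
\]
where the derivatives are taken in $\Re z$ and $\Im z$. With
$\Lambda=2\ell/\sqrt\hbar$ we also have
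$|\partial^\alpha e_\ell|\le\Lambda^{|\alpha|}\le|\alpha|!^se^{s\Lambda^{1/s}}$.
So, for a fixed $A_0$, the norm
\[
\|g\|_X=\sup_\alpha\|\partial^\alpha g\|_\infty\big/\big(A_0^{|\alpha|}|\alpha|!^s\big)
\]
satisfies $\|g_N\|_X\le C\exp(sJ+s\Lambda^{1/s})$. Take
$\ell^2=A\hbar^{-1/(2s-1)}$. Then
\[
J+\Lambda^{1/s}\le1+C\big(A^{-1/(2s-2)}+A^{1/2s}\big)\hbar^{-1/(2s-1)} .
\]
We fix $A$ so large that $\|g_N\|_X\le Ce^{\ell^2}$, and we set $C_*=2C_2A$.

\emph{Step 4: Baire's theorem.} Let $X$ be the closure, for $\|\cdot\|_X$, of the
functions of finite norm that vanish near $0$. Its elements are flat at $0$. For
$g$ in a small closed ball of $X$, we have $|g|\le\Re H/2$. So $H+g$ satisfies
Hypothesis \ref{hyp} with $\mm=1+|z|^2$, and has the same normal form as $H$. The
operator $T_N(H+g)$ has compact resolvent. Let
\[
O_N=\big\{|\lambda|<C_*\hbar^{1-1/(2s-1)},\
\dist(\lambda,\hbar(\Nm+\mathsf c^2))>\hbar/4\big\}.
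\]
Suppose that the theorem fails for all these $g$. Then the ball is the union over
$j$ of the closed sets
$\{g:\sigma(T_N(H+g))\cap O_N=\emptyset\text{ for all }N\ge j\}$. One of them
contains a ball $\mathcal B$ centred at a function $g_0$ that vanishes near $0$.

The symbol $H+g_0$ satisfies Hypothesis \ref{hyp} with $s=1$. Let $N$ be large and
let $k$ be as in Step 2, so that $k=o(1/\hbar)$. By Corollary \ref{cor}, the circle
$|\lambda-\hbar(k+\mathsf c^2)|=\hbar/2$ encloses one simple eigenvalue of
$T_N(H+g_0)$, and the resolvent has norm at most $C^{k+1}/\hbar$ on it. Let
$\Pi_0$ be the Riesz projection. The circle lies in $O_N$. So the eigenvalue
extends holomorphically to $g\in\mathcal B$ and stays inside the circle. Cauchy's
inequality bounds its derivative at $g_0$:
\[
|\tr(\Pi_0T_N(g_N))|\le C\hbar\|g_N\|_X\le Ce^{\ell^2}.
\]
By \eqref{eq_herm}, $\|u_k\|=\|v_k\|\le C^{k+1}$, while $\|g_0u_k\|$ and
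$\|g_0v_k\|$ are $O(e^{-c/\hbar})$. The resolvent bound then shows that
$\Pi_0u_k-u_k$ and $\Pi_0^*v_k-v_k$ are $O(e^{-c'/\hbar})$. Since $\Pi_0$ has rank
one,
\[
\tr(\Pi_0T_N(g_N))=
\frac{\langle T_N(g_N)\Pi_0u_k,\Pi_0^*v_k\rangle}{\langle\Pi_0u_k,v_k\rangle}
=\mathsf c^{-1}\langle T_N(g_N)u_k,v_k\rangle+o(1).
\]
This contradicts \eqref{eq_large}.
\end{proof}

\begin{remark}
The error in Corollary \ref{cor}(a) is also optimal for $\tau=-1$ and $s>1$. Take
$f=|z|^2+g$ on $\Cm$, with $g=\exp(-|z|^{-1/(s-1)})$. Then $\mu=I+\hbar$. The
constant function is an eigenvector, with eigenvalue
$\hbar+(\pi\hbar)^{-1}\int ge^{-|z|^2/\hbar}$. The region
$|z|^2\sim\hbar^{1-1/(2s-1)}$ shows that the second term is at least
$\exp(-C\hbar^{-1/(2s-1)})$.
\end{remark}

\subsection{The frequencies}

In the non-resonant case we prove that the classical Birkhoff normal form diverges
for some symbol. The passage from convergence for many perturbations to uniform
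convergence is an idea of P\'erez-Marco \cite{PM}. For real Hamiltonians,
divergence is due to Gong \cite{Go} and Krikorian \cite{Kr}. Complex-valued
perturbations make the argument much shorter.

\begin{proof}[Proof of Theorem \ref{th_freq}]
Statement 1 implies statement 2 by Corollary \ref{cor}(b). Suppose now that the
$\nu_j$ are linearly dependent over $\Rm$. After a rotation, $\Re\nu_j>0$. We write
$I_j=|z_j|^2$, and $k=k_+-k_-$ with $k_\pm\in\Nm^d$ of disjoint supports. In an
analytic Bohr-Sommerfeld rule with $r'$ small, eigenvalues of size $O(\hbar)$ can
only come from bounded indices.

\emph{Resonant case.} Let $k\ne0$ satisfy $k\cdot\nu=0$, so that $k_+$ and $k_-$
are both non-zero. Choose $j\in\{1,2\}$ such that $|k|+1+j$ is odd, and let
\[
f=\nu\cdot I+te^{-|z|^2}\big(|z|^2z^{k_+}\bar z^{k_-}+|z|^{2j}z^{k_-}\bar z^{k_+}\big),
\]
with $t>0$ small. The two perturbing terms shift the exponent of a monomial by
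$\pm k$. Neither $k_++k$ nor $k_--k$ is in $\Nm^d$. So the span of $z^{k_+}$ and
$z^{k_-}$ is invariant. On it, the diagonal entries are equal to the same constant
times $\hbar$. The product of the off-diagonal entries is
$c\,\hbar^{|k|+1+j}(1+O(\hbar))$ with $c>0$. The two eigenvalues therefore contain
a half-integer power of $\hbar$. But $b(\hbar k',\hbar)$ has an expansion in integer
powers for each fixed $k'$, so there is no analytic rule.

\emph{Non-resonant case.} We first show that an analytic rule forces $\mu(I,0)$ to
converge. Apply Theorem \ref{th_main} with $n,K$ fixed and
$\theta^7=E/\min(\gamma_n,1)$. For each $k\in\Nm^d$ it gives an eigenvalue with
asymptotic expansion $\mu(\hbar k,\hbar)$. By the rule, this is also the expansion
of $b(\hbar k',\hbar)$ for some $k'$. The terms of order $\hbar$ and non-resonance
give $k'=k+k_0$, with $k_0$ independent of $k$. Hence
$\mu(I,\hbar)=b(I+\hbar k_0,\hbar)$ as formal series, and $\mu(I,0)$ converges.

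Let $h=\nu\cdot I+\frac12\sum I_j^2$. Let $X$ be the Banach space of functions that
are $O(|z|^3)$ at $0$ and have a bounded holomorphic extension to the tube
$\{|w-\bar z|<1\}$. For $g\in X$ small, $h+g$ satisfies Hypothesis \ref{hyp}, with
one well and $\mm=1+|z|^4$. At $\hbar=0$ we have $P^\circ=(h+g)(z,\xi)$, and our
bracket is the Poisson bracket. So $\mu(I,0)$ is the classical Birkhoff normal form
of $h+g$, which is unique. Its component $\mathsf B_m(g)$ of degree $m$ is a
continuous polynomial of degree at most $m$ in $g$.

Suppose that the normal form converges for all small $g$. By Baire's theorem, there
is a ball of $X$ on which $|\mathsf B_m|\le A^m$ for all $m$, where $|\cdot|$ is
the sum of the moduli of the coefficients. A polynomial of degree $m$ in $t$ that
is bounded by $1$ on the unit disc is bounded by $|t|^m$ outside it. So, with a
larger $A$, the same bound holds on the unit ball of $X$. By Cauchy's inequality,
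the coefficient of $t^2$ in the normal form of $h+tg$ converges on a polydisc that
does not depend on $g\in X$.

Take $g=g_++g_-$ with $g_\pm=z^{k_\pm}\bar z^{k_\mp}e^{-|z|^2}$ and $|k|\ge3$. Set
\[
G=g_+g_-=e^{-2\sum I_j}\prod_jI_j^{|k_j|},\qquad
\omega_k=k\cdot\nabla h=k\cdot(\nu+I).
\]
The generator $Y=t(g_+-g_-)/\omega_k$ removes the term of order $t$ and leaves
$h+\frac t2\{Y,g\}+O(t^3)$. The coefficient of $t^2$ in the normal form is the
diagonal part of the second term, which is $-k\cdot\nabla_I(G/\omega_k)$. This
function has a pole at the point $I_j=-\operatorname{sgn}(k_j)\,k\cdot\nu/|k|$,
because $\omega_k=0$ and $G\ne0$ there. Since the $\nu_j$ are dependent over $\Rm$,
the quotient $|k\cdot\nu|/|k|$ can be made arbitrarily small. So these poles
accumulate at $0$, which is a contradiction.
\end{proof}

\begin{remark}
In dimension $1$, the condition that the range of $H_i$ is not $\Cm$ cannot be
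dropped either. On the sphere $\{x^2+y^2+t^2=1\}$, take
$f=(x+iy)^2+\beta(x-iy)^2$ with $0<\beta<1$. It vanishes only at the poles, with
elliptic Hessians. The two terms shift the monomial basis by $\pm2$. So a diagonal
similarity turns $T_N(f)$ into $2\sqrt\beta\,T_N(x^2-y^2)$, which is self-adjoint.
By Weyl's law, the number of eigenvalues in $B_E$ is of order $NE|\log E|$ for $E$
small and fixed and $N\to\infty$. A rule as in Corollary \ref{cor}(b) would give
$O(NE)$.
\end{remark}

\appendix
\section{The $\bar\partial$ estimates}\label{app}

We use two standard results; see \cite[Section 4.4]{Ho2} and
\cite[Chapter VIII]{De}. First, on $M$ compact or on $\Cm^d$, for $N$ large and any
$L^2$ section $w$ of $L^{\otimes N}$ with $\bar\partial w\in L^2$,
\begin{equation}\label{eq_HK}
\|(1-\Pi_N)w\|^2\le C\hbar\|\bar\partial w\|^2 .
\end{equation}
Second, let $\Psi$ be plurisubharmonic on $\Cm^d$, and let $g$ be a
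$\bar\partial$-closed $(0,1)$-form with compact support. If $\Psi-c|z|^2$ is
plurisubharmonic near the support of $g$, there is $w$ with $\bar\partial w=g$ and
\begin{equation}\label{eq_Hor}
\int|w|^2e^{-\Psi/\hbar}\le\frac{2\hbar}c\int|g|^2e^{-\Psi/\hbar}.
\end{equation}

Recall that an order function satisfies
$1\le\mm(x)\le C\langle x-y\rangle^{N_0}\mm(y)$ for some $N_0$.

\begin{lemma}\label{le_domain}
If $M=\Cm^d$ and $\hbar$ is small, then $T_N(f)^*=T_N(\bar f)$. In particular both
operators are closed.
\end{lemma}

\begin{proof}
Clearly $T_N(\bar f)\subset T_N(f)^*$. Let $T_N(f)^*v=w$. Testing against coherent
states gives $\Pi(\bar fv)=w$, where the left side is an absolutely convergent
integral. The kernel $\Pi(x,y)$ has modulus $C\hbar^{-d}e^{-|x-y|^2/2\hbar}$, and
\[
\bar f_0v(x)-\Pi(\bar f_0v)(x)=\int\Pi(x,y)\big(\bar f_0(x)-\bar f_0(y)\big)v(y)\,dy .
\]
We have $|f_0(x)-f_0(y)|\le C|x-y|\langle x-y\rangle^{N_0}\mm(y)$. Let
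$\omega_\epsilon=\langle\epsilon z\rangle^{-N_0}$, so that $\omega_\epsilon\mm$ is
bounded. Schur's test and $|f-f_0|\le C\hbar\mm$ give, uniformly in
$0<\epsilon\le1$,
\[
\|\omega_\epsilon f_0v\|\le\|w\|+C\sqrt\hbar\,\|\omega_\epsilon\mm v\| .
\]
Since $\mm\le C(1+|f_0|)$, we can absorb the last term and let $\epsilon\to0$. So
$\mm v\in L^2$.
\end{proof}

\end{document}
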